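\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\title{A short proof of the Serra--Vena theorem,\\
with a constant independent of the exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Serra and Vena proved that if a $k\times m$ integer matrix $A$ satisfies the columns condition modulo $n$, then every $r$-colouring of the nonzero elements of a large finite abelian group $G$ of exponent $n$ has at least $c(r,n,m)|G|^{m-k}$ monochromatic solutions of $Ax=0$. Their proof rests on hypergraph removal. We deduce the theorem in about a page from the ordinary Hales--Jewett theorem, whose short proof we include, so that nothing beyond the pigeonhole principle is assumed. The argument gives a positive proportion of all solutions, and this proportion depends only on $m$ and $r$.
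\end{abstract}

\section{Introduction}

Write $[m]=\{1,\dots,m\}$. Let $R$ be a commutative ring with $1$. A matrix $A\in R^{k\times m}$ satisfies the \emph{columns condition over $R$} if $[m]$ can be partitioned into nonempty blocks $B_1,\dots,B_t$ so that the sum of the columns in each block is an $R$-linear combination of the columns in earlier blocks. For $B_1$ this means that the sum is zero. Equivalently, there are $v^1,\dots,v^t\in R^m$ such that, for each $b\in[t]$,
\begin{equation}\label{eq:cc}
Av^b=0,\qquad v^b_j=1\ \text{ for } j\in B_b,\qquad
v^b_j=0\ \text{ for } j\in B_{b+1}\cup\dots\cup B_t .
\end{equation}
A vector is \emph{monochromatic} if all its coordinates have the same colour. We prove the following.

\begin{theorem}\label{thm:main}
For all $m,r\ge1$ there is $c(m,r)>0$ with the following property. Let $A\in R^{k\times m}$ satisfy the columns condition over $R$, let $G$ be a finite $R$-module, and let $K=\{y\in G^m:Ay=0\}$. Then, for every $r$-colouring of $G$, at least $c(m,r)|K|$ elements of $K$ are monochromatic.
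\end{theorem}

\begin{corollary}\label{cor:sv}
Let $G$ be a finite abelian group of exponent $n$, and let $A$ be a $k\times m$ integer matrix satisfying the columns condition over $\Z_n$. Put $c=c(m,r+1)/2$. If $|G|\ge1/c$, then every $r$-colouring of $G\setminus\{0\}$ has at least $c|K|\ge c|G|^{m-k}$ monochromatic solutions of $Ax=0$ in $G\setminus\{0\}$.
\end{corollary}

\begin{proof}
Give $0$ a colour of its own and apply Theorem~\ref{thm:main} with $R=\Z_n$. This gives at least $2c|K|$ monochromatic solutions, of which only the zero vector uses the new colour. The map $g\mapsto v^1g$ embeds $G$ in $K$, so $c|K|\ge1$ and $2c|K|-1\ge c|K|$. Finally $|K|\ge|G|^{m-k}$, because $K$ is the kernel of a homomorphism $G^m\to G^k$.
\end{proof}

\paragraph{Previous results.}
Frankl, Graham and R\"odl \cite{FGR} proved the counting version of Rado's theorem in the integers. The main theorem of Serra and Vena \cite[Theorem~1.3]{SV} is the bound $c|G|^{m-k}$ in Corollary~\ref{cor:sv}, with $c$ and the threshold for $|G|$ allowed to depend on $n$ as well. Their proof combines four ingredients:
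\begin{itemize}
\item the removal lemma for linear systems over abelian groups \cite{KSV}, which rests on the hypergraph removal lemma;
\item a Graham--Leeb--Rothschild type theorem for $\Z_n^M$, which they derive from the ordinary and multidimensional Hales--Jewett theorems;
\item Yeh's formula for the number of subgroups of an abelian $p$-group;
\item a reduction of $A$ by Smith normal form.
\end{itemize}
Vena \cite{Vena} improved the count to a positive proportion of $|K|$, still for bounded exponent, by proving a stronger removal lemma; see also \cite[Theorem~3.8]{FHT}. These are the only earlier proofs we know of.

\paragraph{What is new.}
Our proof uses none of the four ingredients, nor the structure theorem for abelian groups. In their place is one lemma (Lemma~\ref{lem:step}), proved by one application of the ordinary Hales--Jewett theorem, which does the Ramsey argument and the counting at the same time. We recover Vena's improvement, and taking $R$ to be a finite field recovers \cite[Theorem~2.1]{SV}. To our knowledge, it is also new that the constants in Corollary~\ref{cor:sv} do not depend on $n$.

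\paragraph{Sources of the ideas.}
The triangular configuration in Section~\ref{sec:proof}, and the pigeonholing of its rows, come from Deuber's $(m,p,c)$-sets \cite{Deuber}. It is well known that the existence of such configurations can be derived from the Hales--Jewett theorem; see \cite{Gunderson,BJM}. Sanders \cite{Sanders} recently used this route to find a monochromatic solution in a finite field with bounds independent of the coefficients. Counting by averaging goes back to Varnavides \cite{Varnavides} and is used in \cite{FGR}. Le and L\^e \cite{LL} use the multidimensional Hales--Jewett theorem to count Brauer-type configurations in compact abelian groups. The proof in Section~\ref{sec:hj} is Shelah's \cite{Shelah}.

\section{The extension lemma}\label{sec:step}

A \emph{variable word} over an alphabet $\Sigma$ is a word $w$ over $\Sigma\cup\{*\}$ containing at least one $*$. We write $w(a)$ for the result of replacing every $*$ by $a$.

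\begin{lemma}[Hales--Jewett \cite{HJ}]\label{lem:hj}
For all $s,r\ge1$ there is $N=N(s,r)\ge1$ such that, if $1\le|\Sigma|\le s$ and $\Sigma^N$ is $r$-coloured, then there is a variable word $w$ of length $N$ for which all the words $w(a)$, $a\in\Sigma$, have the same colour.
\end{lemma}

This is proved in Section~\ref{sec:hj}. The following notion implies positive density and is suited to induction.

\begin{definition}
A subset $E$ of a finite abelian group $H$ is \emph{$L$-unavoidable} if there are a finite abelian group $U$ and a set $F$ of at most $L$ surjective homomorphisms $U\to H$ such that every $u\in U$ is sent into $E$ by some $f\in F$.
\end{definition}

The fibres of a surjective homomorphism have equal size, so each $f^{-1}(E)$ has density $|E|/|H|$ in $U$. These sets cover $U$. Hence
\begin{equation}\label{eq:dense}
E\text{ is $L$-unavoidable in }H\quad\Longrightarrow\quad |E|\ge|H|/L .
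\end{equation}

\begin{lemma}\label{lem:step}
Let $\chi$ be an $r$-colouring of a finite abelian group $G$. Let $E\subseteq H$ be $L$-unavoidable, and let $\Psi$ be a nonempty set of at most $s$ homomorphisms $H\to G$. Then
\[
E^+=\bigl\{(h,x)\in E\times G:\ \{x+\psi(h):\psi\in\Psi\}\text{ is monochromatic}\bigr\}
\]
is $L^+$-unavoidable in $H\times G$, where $L^+=L(sL+1)^{N}$ and $N=N(sL,r)$.
\end{lemma}

\begin{proof}
Take $U$ and $F$ as in the definition. Our alphabet is
\[
\Sigma=\{\psi\circ f:\psi\in\Psi,\ f\in F\},
\]
a set of at most $sL$ homomorphisms $U\to G$. For each $f\in F$ and each variable word $w=w_1\cdots w_N$ over $\Sigma$, define a homomorphism $f_w:U^N\times G\to H\times G$ by
\begin{equation}\label{eq:maps}
f_w(u_1,\dots,u_N,g)=(f(u),x),\quad\text{where}\quad
u=\sum_{i:\,w_i=*}u_i,\quad x=g+\sum_{i:\,w_i\ne*}w_i(u_i).
\end{equation}
There are at most $L^+$ of these maps. Each is surjective: the $u_i$ can be chosen to give any value of $f(u)$, since $w$ contains a $*$, and then $g$ can be chosen to give any value of $x$.

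Now fix $(u_1,\dots,u_N,g)$. Give each word $\sigma_1\cdots\sigma_N\in\Sigma^N$ the colour
\[
\chi\bigl(g+\sigma_1(u_1)+\dots+\sigma_N(u_N)\bigr).
\]
Let $w$ be the variable word given by Lemma~\ref{lem:hj}, and let $u$ and $x$ be as in \eqref{eq:maps}. The colour of $w(\sigma)$ is $\chi(x+\sigma(u))$, so the elements $x+\sigma(u)$, $\sigma\in\Sigma$, all have the same colour. Only now choose $f\in F$ with $f(u)\in E$. Since $\psi\circ f\in\Sigma$ for every $\psi\in\Psi$, we have $f_w(u_1,\dots,u_N,g)=(f(u),x)\in E^+$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Take $v^1,\dots,v^t$ as in \eqref{eq:cc}, and let $\Lambda\subseteq R$ consist of $0$ and all their entries. Since $t\le m$, we have $|\Lambda|\le m^2+1$. Put $d=rm$ and $s=m(m^2+1)^d$. To each point $(z,x_1,\dots,x_d)\in K\times G^d$ attach the \emph{rows}
\[
T_i=\Bigl\{x_i+z_j+\sum_{l<i}\lambda_lx_l\ :\ j\in[m],\ \lambda_1,\dots,\lambda_{i-1}\in\Lambda\Bigr\}\subseteq G,
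\qquad i\in[d].
\]
Thus $T_i=\{x_i+\psi(z,x_1,\dots,x_{i-1}):\psi\in\Psi_i\}$ for a fixed set $\Psi_i$ of at most $s$ homomorphisms $K\times G^{i-1}\to G$.

Start with $K$, which is $1$-unavoidable in itself, and apply Lemma~\ref{lem:step} with $\Psi_1,\dots,\Psi_d$ in turn. We find that
\[
E=\{(z,x_1,\dots,x_d)\in K\times G^d:\ \text{each row $T_i$ is monochromatic}\}
\]
is $L$-unavoidable, where $L$ depends only on $m$ and $r$.

For each $t$-element set $I=\{i_1>\dots>i_t\}\subseteq[d]$, define
\[
\pi_I:K\times G^d\to K,\qquad
\pi_I(z,x_1,\dots,x_d)=z+v^1x_{i_1}+\dots+v^tx_{i_t}.
\]
This homomorphism takes values in $K$ because $Av^b=0$ for all $b$. It is surjective because $\pi_I(z,0,\dots,0)=z$.

Take any point of $E$. Since $d\ge rt$, there is a $t$-element set $I$ such that the rows $T_i$, $i\in I$, all have the same colour. Let $y$ be the image of the point under $\pi_I$. If $j\in B_b$, then \eqref{eq:cc} gives
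\begin{equation}\label{eq:coord}
y_j=x_{i_b}+z_j+\sum_{a>b}v^a_j\,x_{i_a}\ \in\ T_{i_b},
\end{equation}
because $i_a<i_b$ for $a>b$. So $y$ is monochromatic.

Let $F$ be the set of maps showing that $E$ is $L$-unavoidable. Then the maps $\pi_I\circ f$, with $f\in F$ and $I$ as above, show that the set of monochromatic solutions is $2^dL$-unavoidable in $K$. By \eqref{eq:dense}, the theorem holds with $c(m,r)=1/(2^dL)$. \qed

\section{Proof of the Hales--Jewett theorem}\label{sec:hj}

For completeness we give Shelah's proof of Lemma~\ref{lem:hj}, by induction on $s$. For a one-letter alphabet any $N\ge1$ works. So let $s\ge2$, put $p=N(s-1,r)$, and define
\[
\ell_i=r^{\,s^{\,\ell_1+\dots+\ell_{i-1}+p-i}}\quad(i=1,\dots,p),
\qquad N=\ell_1+\dots+\ell_p .
\]
Let $2\le|\Sigma|\le s$, let $\chi$ be an $r$-colouring of $\Sigma^N$, and fix distinct letters $a,b\in\Sigma$.

We choose variable words $W_p,\dots,W_1$, in this order, with $W_i$ of length $\ell_i$. Suppose that $W_p,\dots,W_{i+1}$ have been chosen. Each word $X\in\Sigma^{\ell_i}$ defines a function
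\[
(Y,c_{i+1},\dots,c_p)\longmapsto
\chi\bigl(Y\,X\,W_{i+1}(c_{i+1})\cdots W_p(c_p)\bigr)
\]
on $\Sigma^{\ell_1+\dots+\ell_{i-1}}\times\Sigma^{p-i}$, and there are at most $\ell_i$ possible functions. So two of the $\ell_i+1$ words $a^jb^{\ell_i-j}$, $0\le j\le\ell_i$, define the same function, say those with indices $j<j'$. Put $W_i=a^j\,{*}^{j'-j}\,b^{\ell_i-j'}$. The two words are then $W_i(b)$ and $W_i(a)$.

By construction, the colouring $\chi'(c_1\cdots c_p)=\chi(W_1(c_1)\cdots W_p(c_p))$ of $\Sigma^p$ is unchanged when any letter $b$ is replaced by $a$. By induction there is a variable word $e=e_1\cdots e_p$ over $\Sigma\setminus\{b\}$ such that $\chi'(e(c))$ is the same for all $c\ne b$. Also $\chi'(e(b))=\chi'(e(a))$. Hence $w=W_1(e_1)\cdots W_p(e_p)$, where $W_i(*)=W_i$, is the required variable word. \qed

\medskip
This completes the proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:sv}.

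\section{A supplement: allowing denominators}

Serra and Vena close their paper by asking for a single statement that covers both their theorem and the Frankl--Graham--R\"odl setting. In that setting $A$ satisfies the columns condition over $\Q$, and the exponent of $G$ is at least a constant multiple of $|G|$. A small change to our proof gives such a statement. Write $G[q]=\{g\in G:qg=0\}$.

\begin{theorem}\label{thm:q}
Let $q$ be a positive integer. In Theorem~\ref{thm:main}, assume instead that \eqref{eq:cc} holds with $v^b_j=q$ for $j\in B_b$. Then at least $c(m,r)\,|K|\,/\,|G[q]|^{rm^2}$ elements of $K$ are monochromatic.
\end{theorem}

\begin{proof}
Call $E\subseteq H$ \emph{$(L,e)$-unavoidable} if the definition in Section~\ref{sec:step} holds with surjectivity weakened to $f(U)\supseteq q^eH$. If $E$ is $(L,e)$-unavoidable, then
\[
\bigl\{(h,x)\in E\times G:\{qx+\psi(h):\psi\in\Psi\}\text{ is monochromatic}\bigr\}
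\]
is $(L^+,e+1)$-unavoidable. Indeed, replace $(f(u),x)$ by $(f(qu),x)$ in \eqref{eq:maps}. The image of $f_w$ is then $qf(U)\times G\supseteq q^{e+1}(H\times G)$. Colour words by $\chi\bigl(q(g+\sum_i\sigma_i(u_i))\bigr)$. Lemma~\ref{lem:hj} gives $w$ for which the elements $qx+\sigma(qu)$, $\sigma\in\Sigma$, all have the same colour, and we choose $f$ with $f(qu)\in E$.

Now follow Section~\ref{sec:proof}, with leading term $qx_i$ in $T_i$ and $qx_{i_b}$ in \eqref{eq:coord}. It shows that the set $M$ of monochromatic solutions is $(2^dL,d)$-unavoidable in $K$. One of the corresponding maps $f:U\to K$ sends at least a proportion $c=1/(2^dL)$ of $U$ into $M$. Hence
\[
|M|\ge c|f(U)|\ge c|q^dK|=c\,|K|/|K[q^d]| .
\]
Finally $|K[q^d]|\le|G[q^d]|^m\le|G[q]|^{dm}$, and $d=rm$.
\end{proof}

The case $q=1$ is Theorem~\ref{thm:main}. If an integer matrix satisfies the columns condition over $\Q$, then clearing denominators gives the hypothesis with $R=\Z$ and some $q=q(A)$. A group of exponent $n$ has a cyclic subgroup of order $n$, so $|G[q]|\le q|G|/n$, which is bounded in the Frankl--Graham--R\"odl setting. As in Corollary~\ref{cor:sv}, excluding $0$ costs one extra colour and one solution.

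Some dependence on $G[q]$ is necessary. The equation $2x-2y+z=0$ satisfies the columns condition over $\Q$, but in $\Z_2^N$ it forces $z=0$.

\end{document}
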